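\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\ext}{{\textstyle\bigwedge^2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Stable tensors and Comon's problem]{Stable tensors and Comon's problem for general cubics of quadratic rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N07; Secondary 14N05, 15A69}
\keywords{Tensor rank, Waring rank, Comon's problem, identifiability, secant varieties}

\begin{abstract}
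We compare rank and symmetric rank for general tensors in the secant
varieties of the cubic Veronese embedding of $\p^{n-1}$. The comparison rests on
a bound for the dimension of families of symmetric tensors with a
non symmetric minimal decomposition. We deduce that a general sum of
$r\leq n^2/1000$ cubes has tensor rank $r$, and has no other expression as a sum of $r$
tensors of rank one. The ranges previously known were linear in $n$, and the order $n^2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
A symmetric tensor $T\in\C^n\otimes\C^n\otimes\C^n$ can be written as a sum of
cubes $x\otimes x\otimes x$, or as a sum of arbitrary products $a\otimes b\otimes c$.
The least numbers of summands are the \emph{symmetric rank} and the \emph{rank} of $T$.
Third order moments and cumulants in Statistics and Signal Processing are symmetric,
and it is the first kind of decomposition that carries the parameters of the model, \cite{CGLM}.
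Many numerical methods, however, look for the second kind. One would like
to know that forgetting the symmetry creates neither shorter decompositions nor new
ones of the same length.

Whether the two ranks agree is known as Comon's problem. For the search for
counterexamples among special tensors we refer to \cite{Sh} and \cite{WS}.
Our subject is the generic form of the problem, discussed in \cite{CGLM}:
does a \emph{general} tensor of symmetric rank $r$ have rank $r$?
For cubics in $n$ variables $r$ runs up to the generic symmetric rank, which
is about $n^2/6$, \cite{AH}.

The answer is positive for $r\leq n$, \cite{CGLM}, and Kruskal's criterion, \cite{Kr},
reaches $r\leq(3n-2)/2$. Further cases are in \cite{Fr}, \cite{ZHQ}, \cite{CMM},
\cite{Se} and \cite{LP}. In order three all these results concern ranks that grow
at most linearly with $n$. For arguments based on flattenings this cannot be avoided, since they
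never certify a rank larger than $8n$, \cite{EGOW}. The theorems on generic
identifiability of Segre varieties do not help either, because symmetric tensors are special
points of their secant varieties. Very recently the general cubic has been shown
to have equal symmetric and \emph{partially symmetric} rank, \cite{PS}. There
two of the three factors of each summand are required to coincide, and the question for the
rank is left open.

In this paper we solve the generic problem, together with the corresponding uniqueness
question, for a fixed positive proportion of all the ranks.

\begin{thm}\label{thm:main}
Let $1\leq r\leq n^2/1000$ and let $x_1,\dots,x_r\in\C^n$ be general vectors. Then
$$T=\sum_{i=1}^r x_i\otimes x_i\otimes x_i$$
has rank $r$, and this is the only way, up to the order of the summands, to write $T$ as
a sum of $r$ tensors of rank one in $\C^n\otimes\C^n\otimes\C^n$.
\end{thm}

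The order of magnitude is the best possible. The constant is not, and we do not reach the
generic symmetric rank: for large $n$ the ranks between $n^2/1000$ and $n^2/6$ are not covered.

We use no equations of secant varieties. The proof is a count of parameters, made
one coordinate at a time. A non symmetric summand has, a priori, three times as
many parameters as a cube. We show that this surplus can be collected only on a short initial
block of coordinates, and that it is controlled by the dimension of the span
of the bivectors $a\wedge b$, $a\wedge c$, $b\wedge c$. The same bivectors impose linear conditions on each
of the remaining coordinates, and the loss exceeds the surplus.

Section~\ref{sec:notation} fixes the language and introduces the stability condition under which
the count works. The count is carried out in Section~\ref{sec:stable} and its outcome is
Theorem~\ref{thm:count}. In Section~\ref{sec:comon} we prove that a general sum of cubes
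keeps most of its parameters under \emph{every} linear projection. This forces it to be stable
and gives Theorem~\ref{thm:main}.

\section{Notation}\label{sec:notation}
All vector spaces and varieties are complex. Let $V=\C^n$. We regard $S^2V$ and $S^3V$ as the subspaces of
symmetric tensors in $V^{\otimes2}$ and $V^{\otimes3}$. For $x\in V$ we write $x^3=x\otimes x\otimes x$ and
$$x^2V=\{v\otimes x\otimes x+x\otimes v\otimes x+x\otimes x\otimes v\mid v\in V\}.$$
The latter is the image of the differential at $x$ of the map $x\mapsto x^3$.

\begin{dfn}
The \emph{rank} $\rk T$ of $T\in V^{\otimes3}$ is the least $s$ such that
$$T=\sum_{i=1}^s a_i\otimes b_i\otimes c_i .$$
An expression with $s=\rk T$ is a \emph{minimal decomposition}. A summand is
\emph{symmetric} if its three factors are proportional, that is if it is a cube.
For a subspace $W\subset V$ we denote by $T_W$ the image of $T$ in $(V/W)^{\otimes3}$.
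\end{dfn}

\begin{dfn}
Let $K$ be a positive integer. A tensor $T\in V^{\otimes3}$ is \emph{$K$-stable} if
$$\rk T_W\geq\rk T-K\dim W$$
for every subspace $W\subset V$. A subspace $B\subset V\otimes V$ is \emph{$K$-spread} if
$$\dim B\cap(W\otimes V+V\otimes W)\leq K\dim W$$
for every subspace $W\subset V$.
\end{dfn}

Subspaces of a $K$-spread space are $K$-spread. The comparison of $\rk T$ with the rank of its
quotients is the basis of the classical substitution method, see for instance \cite{LM}.

It is convenient to count parameters by means of transcendence degrees.

\begin{dfn}
Let $k\subset\C$ be a countable field and $\xi$ a finite collection of numbers, vectors or tensors.
We write $\td(\xi/k)$ for the transcendence degree over $k$ of the field $k(\xi)$ generated by the
coordinates of $\xi$. We say that $\xi\in\C^N$ is \emph{generic} over $k$ if $\td(\xi/k)=N$.
\end{dfn}

\begin{rem}\label{rem:td}
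We use freely the following standard facts.
\begin{itemize}
\item[i)] $\td(\xi,\eta/k)=\td(\xi/k)+\td(\eta/k(\xi))\leq\td(\xi/k)+\td(\eta/k)$.
\item[ii)] If $\xi$ lies on a variety $X$ defined over $k$, then $\td(\xi/k)\leq\dim X$.
\item[iii)] The smallest closed subvariety defined over the algebraic closure $\overline k$ and containing $\xi$ is
irreducible of dimension $\td(\xi/k)$. We call it the \emph{locus} of $\xi$ over $k$.
The point $\xi$ belongs to all its non empty open subsets defined over $\overline k$.
\item[iv)] A constructible subset of $\C^N$, defined over $\Q$, that contains a point generic over
$\Q$ contains a dense open set.
\end{itemize}
\end{rem}

\section{Minimal decompositions of stable symmetric tensors}\label{sec:stable}

Our goal here is to show that a stable symmetric tensor of moderate rank $s$ depends on at most
$sn$ parameters, and on fewer as soon as a non symmetric summand appears.
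We first translate stability into a property of minimal decompositions.

\begin{lem}\label{lem:spread}
Let $T=\sum_{i=1}^s a_i\otimes b_i\otimes c_i$ be a minimal decomposition of a $K$-stable tensor. Then
each of the three families
$$\{b_i\otimes c_i\}_i,\qquad \{a_i\otimes c_i\}_i,\qquad\{a_i\otimes b_i\}_i$$
is linearly independent and spans a $K$-spread subspace of $V\otimes V$.
\end{lem}

\begin{proof}
It is enough to treat the first family. Let $B$ be its span, let $W\subset V$ be a subspace and let $e$ be the dimension
of the image of $B$ in $(V/W)^{\otimes2}$. Choose a basis of this image among the images of the
$b_i\otimes c_i$, express the others in this basis and collect the first factors. This gives
$\rk T_W\leq e$. For $W=0$ we obtain $\dim B=s$. The kernel of
$V^{\otimes2}\to(V/W)^{\otimes2}$ is $W\otimes V+V\otimes W$, hence in general
\[
\dim B\cap(W\otimes V+V\otimes W)=s-e\leq\rk T-\rk T_W\leq K\dim W. \qedhere
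\]
\end{proof}

A spread subspace survives a general projection to a space of small dimension.

\begin{prop}\label{prop:projection}
Let $B\subset V\otimes V$ be $K$-spread and let $p$ be an integer with $p\geq4K$ and $p^2\geq\dim B$.
Then, for a general linear map $\pi:V\to\C^{2p}$, the map $\pi\otimes\pi$ is injective on $B$.
\end{prop}

\begin{proof}
For $q\geq1$ let $B_q\subset B$ be the locally closed cone of matrices of rank $q$, and assume that it is not empty.
Write $\beta\in B_q$ as $\beta=\sum_{\alpha=1}^q u_\alpha\otimes v_\alpha$,
and let $W$ be the span of all the $u_\alpha$ and $v_\alpha$. The tangent space at $\beta$ to the variety of
matrices of rank $q$ is contained in $W\otimes V+V\otimes W$, and $\dim W\leq2q$. Therefore
\begin{equation}\label{eq:Bq}
\dim B_q\leq\min\{2Kq,\dim B\}\leq\min\{pq/2,\,p^2\}.
\end{equation}

Write $\pi=(\pi_1,\pi_2)$ with $\pi_1,\pi_2:V\to\C^p$. Let $X$ and $Y$ be the $p\times q$ matrices with
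columns $\pi_1(u_\alpha)$ and $\pi_2(v_\alpha)$ respectively. The $u_\alpha$ are independent and so are the
$v_\alpha$, hence the linear map $\pi\mapsto(X,Y)$ is surjective. If
$(\pi\otimes\pi)(\beta)=0$ then $XY^t=0$. The pairs with $XY^t=0$ and $X$ of rank
$e\leq\min\{p,q\}$ form a set of codimension
$$(p-e)(q-e)+pe=pq-e(q-e).$$
If $q\leq2p$ then $e(q-e)\leq q^2/4\leq pq/2$. If $q>2p$ then $e(q-e)\leq p(q-p)$.
In both cases the codimension is at least $\min\{pq/2,p^2\}$.

By \eqref{eq:Bq} this number is greater than $\dim\p(B_q)$. So the incidence variety
$$\{([\beta],\pi)\in\p(B_q)\times\operatorname{Hom}(V,\C^{2p})\mid(\pi\otimes\pi)(\beta)=0\}$$
does not dominate the second factor, for any $q$.
\end{proof}

Next we measure how far a triple of vectors can move away from the diagonal when its bivectors are
confined to a given subspace.

\begin{dfn}
For a subspace $\Lambda\subset\ext\C^h$ set
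$$Y_\Lambda:=\{([a],[b],[c])\in(\p^{h-1})^3\mid a\wedge b,\ a\wedge c,\ b\wedge c\in\Lambda\}.$$
\end{dfn}

\begin{prop}\label{prop:wedge}
If $\dim\Lambda=\rho$ then $\displaystyle\dim Y_\Lambda\leq h-1+\frac{9\rho}{2h}$.
\end{prop}

\begin{proof}
The varieties $Y_\Lambda$ are the fibers of a proper morphism to the Grassmannian of
$\rho$-dimensional subspaces of $\ext\C^h$. The set where $\dim Y_\Lambda$ is maximal is then closed and
$GL_h$-invariant. By Borel's fixed point theorem we may assume that $\Lambda$ is preserved by the
group of upper triangular matrices. Let $e_1,\dots,e_h$ be the standard basis and
$F_j=\Span{e_1,\dots,e_j}$.

The bivectors $e_u\wedge e_v$, $u<v$, have distinct weights, so $\Lambda$ is spanned by some of them.
If $e_j\wedge e_l\in\Lambda$, with $j<l$, then $\Lambda$ contains all the $e_u\wedge e_v$ with $u\leq j$
and $u<v\leq l$. In this case
\begin{equation}\label{eq:rho}
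\rho\geq jl-\frac{j(j+1)}2\geq\frac{jl}2 .
\end{equation}

The diagonal $[a]=[b]=[c]$ has dimension $h-1$. Consider a point of $Y_\Lambda$ outside it and
let $P=\Span{a,b,c}$. Then $\dim P\geq2$ and $\ext P\subset\Lambda$. Let $l$ be the least index with
$P\subset F_l$, and $j$ the least index with $P\cap F_{l-1}\subset F_j$. We have $1\leq j<l$. Pick
$v\in P\setminus F_{l-1}$ and $w\in(P\cap F_j)\setminus F_{j-1}$. The coefficient of
$e_j\wedge e_l$ in $w\wedge v$ is not zero, hence $e_j\wedge e_l\in\Lambda$ and \eqref{eq:rho} holds.

The three points lie in $\p(F_j+\Span v)\cong\p^j$, and this space is determined by a point of
$\p(F_l/F_j)$. Thus the points of $Y_\Lambda$ with given indices $(j,l)$ form a set of dimension at most
$$3j+(l-j-1)=(h-1)+(l+2j-h).$$
Finally $h(l+2j-h)\leq\frac94jl$. Indeed both sides are affine functions of $j\in[0,l]$, and the
inequality reads $l\leq h$ for $j=0$ and $(h-\frac32l)^2\geq0$ for $j=l$. Together with
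\eqref{eq:rho} this gives $l+2j-h\leq9\rho/(2h)$.
\end{proof}

We can now balance the surplus against the loss.

\begin{thm}\label{thm:count}
Let $K,p,n$ be positive integers with $p\geq4K$ and $n\geq21p$. Let $T\in S^3\C^n$ and assume that:
\begin{itemize}
\item[-] $T$ is $K$-stable,
\item[-] $s:=\rk T\leq p^2$.
\end{itemize}
Then $\td(T/k)\leq sn$ for every countable field $k\subset\C$. If equality holds, all the summands of
every minimal decomposition of $T$ are symmetric.
\end{thm}

\begin{proof}
Fix a minimal decomposition, and let
$$T^0=\sum_{i=1}^m a_i\otimes b_i\otimes c_i$$
be the sum of its non symmetric summands. The tensor $T-T^0$ is a sum of $s-m$ cubes. Hence $T^0$ is symmetric and
$\td(T/k)\leq(s-m)n+\td(T^0/k)$. It suffices to prove that
$\td(T^0/k)<mn$ when $m>0$.

Set $h=2p$ and let $\bar v\in\C^h$ be the vector of the first $h$ coordinates of $v\in\C^n$.
By Lemma~\ref{lem:spread} and Proposition~\ref{prop:projection}, after a general change of basis
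in $\C^n$ we have that
\begin{itemize}
\item[a)] each of the families $\{\bar b_i\otimes\bar c_i\}_i$, $\{\bar a_i\otimes\bar c_i\}_i$,
$\{\bar a_i\otimes\bar b_i\}_i$ is linearly independent,
\item[b)] for each $i$ the vectors $\bar a_i,\bar b_i,\bar c_i$ have non zero first coordinate and are
not all proportional.
\end{itemize}
The group $GL_n(\Q)$ is Zariski dense in $GL_n(\C)$. We may therefore take the change of basis to be
rational, and then it does not affect $\td(T^0/k)$. We rescale the factors so that the first
coordinates of $b_i$ and $c_i$ are equal to $1$.

Let $B_1,B_2,B_3\subset\C^h\otimes\C^h$ be the spans of the three families in a), and let
$\Lambda_1,\Lambda_2,\Lambda_3$ be their images in $\ext\C^h$. Set
$$\delta=\max_\nu\dim\Lambda_\nu,\qquad\Lambda=\Lambda_1+\Lambda_2+\Lambda_3,\qquad\rho=\dim\Lambda.$$
Then $\rho\leq3\delta$, and $\delta\geq1$ by b). Let $k'$ be the field generated over $k$ by the
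coordinates of all the $\bar a_i,\bar b_i,\bar c_i$.

\begin{claim}\label{cl:first}
The transcendence degree of $k'$ over $k$ is at most $mh+\frac{75}4p\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Choose a set $I$ of at most $\rho$ indices such that the bivectors
$\bar a_i\wedge\bar b_i$, $\bar a_i\wedge\bar c_i$, $\bar b_i\wedge\bar c_i$, with $i\in I$, span $\Lambda$.
The corresponding triples generate an extension $k_I$ of $k$ of transcendence degree at most $3h|I|$,
and $Y_\Lambda$ is defined over $k_I$.

For $i\notin I$ the point $([\bar a_i],[\bar b_i],[\bar c_i])$ lies on $Y_\Lambda$. By our normalization this point and
the first coordinate of $\bar a_i$ determine the triple rationally. Proposition~\ref{prop:wedge} gives
$$\td(\bar a_i,\bar b_i,\bar c_i/k_I)\leq h+\frac{9\rho}{2h}.$$
Adding up, and using $h=2p$ and $m\leq p^2$, we obtain the bound
\[
mh+\rho\Big(2h+\frac{9m}{2h}\Big)\leq mh+\frac{25}4p\rho\leq mh+\frac{75}4p\delta. \qedhere
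\]
\end{proof}

\begin{claim}\label{cl:second}
Fix $j>h$ and let $\xi_j=(a_{ij},b_{ij},c_{ij})_{i=1,\dots,m}$ be the collection of the $j$-th coordinates.
Then $\td(\xi_j/k')\leq m-\delta$.
\end{claim}

\begin{proof}[Proof of the Claim]
Consider the matrix $M=(T^0_{juv})_{1\leq u,v\leq h}$. Since $T^0$ is symmetric, $M$ is symmetric and
$T^0_{juv}=T^0_{ujv}=T^0_{uvj}$. These equalities say that
$$M=\sum_i a_{ij}\,\bar b_i\otimes\bar c_i=\sum_i b_{ij}\,\bar a_i\otimes\bar c_i
=\sum_i c_{ij}\,\bar a_i\otimes\bar b_i .$$
By a) the entries of $\xi_j$ are $k'$-linear combinations of those of $M$. Moreover, for
each $\nu$, the matrix $M$ lies in $B_\nu\cap S^2\C^h$. This space is the kernel of $B_\nu\to\Lambda_\nu$. It is defined over $k'$ and
has dimension $m-\dim\Lambda_\nu$. Hence $\td(M/k')\leq m-\delta$.
\end{proof}

The entries of $T^0$ belong to $k'(\xi_{h+1},\dots,\xi_n)$. Claims~\ref{cl:first} and~\ref{cl:second} yield
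$$\td(T^0/k)\leq mh+\frac{75}4p\delta+(n-h)(m-\delta)=mn-\delta\Big(n-\frac{83}4p\Big).$$
The last number is smaller than $mn$, because $\delta\geq1$ and $n\geq21p$.
\end{proof}

\section{Projections of sums of cubes and Comon's problem}\label{sec:comon}

To apply Theorem~\ref{thm:count} to a general sum of cubes we have to rule out a destabilizing subspace.
Such a subspace would depend on the tensor, so the projected summands need not be general.
We shall rely on three known results, which we state in the cases we need.

\begin{thm}[\cite{AH}]\label{thm:AH}
Let $V=\C^n$ with $n\geq6$, and let $m\leq(n+1)(n+2)/6$. For general $y_1,\dots,y_m\in V$ the space
$y_1^2V+\dots+y_m^2V$ has dimension $mn$.
\end{thm}

\begin{thm}[\cite{COV}]\label{thm:COV}
Let $n\geq7$ and $r<(n+1)(n+2)/6$. A general sum of $r$ cubes in $S^3\C^n$ is a sum of $r$ cubes
in only one way, up to the order of the summands.
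\end{thm}

\begin{thm}[\cite{Kr}]\label{thm:Kr}
Let $x_1,\dots,x_r\in\C^n$ and $\kappa\leq r$. Assume that any $\kappa$ of the $x_i$ are linearly independent and that
$2r+2\leq3\kappa$. Then $\sum x_i^3$ has rank $r$ and a unique minimal decomposition, up to the order of the summands.
\end{thm}

We begin with the tangent space at a single point that is general only in a subvariety.

\begin{lem}\label{lem:onepoint}
Let $V=\C^n$ with $n\geq12$. Let $Y\subset V$ be an irreducible variety of codimension $D\geq1$, and
$L\subset S^3V$ a subspace with $\dim L\leq rn$. Then for a general $y\in Y$
$$\dim(L+y^2V)-\dim L\geq n-D\Big(2+\frac{6r}n\Big).$$
\end{lem}

\begin{proof}
Call $e$ the left hand side. If $D\geq n/2$ the right hand side is not positive, so we assume $D<n/2$.
Set $N=n-D>6$ and $m=\lfloor(N+1)(N+2)/6\rfloor$. Note that $6m\geq(N+1)^2$.

A general linear map $\pi:V\to\C^N$ is dominant on $Y$, and $\pi^{\otimes3}$ maps $y^2V$ onto $\pi(y)^2\C^N$.
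By Theorem~\ref{thm:AH}, for general $y_1,\dots,y_m\in Y$ we have
$$mN\leq\dim\sum_{i=1}^m y_i^2V\leq\dim L+me .$$
It follows that
$$e\geq n-D-\frac{rn}m\geq n-D-\frac{6rn}{(n-D+1)^2}.$$
It remains to observe that $D(n-D+1)^2\geq n^2$. For $D=1,2,3$ this is a direct check, and for $D\geq4$ it follows from
$n-D+1>n/2$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $n\geq12$ and $r\leq n^2/6$. Let $k\subset\C$ be a countable field and $y_1,\dots,y_r\in V=\C^n$ vectors with
$\td(y_1,\dots,y_r/k)=rn-D$. Then
$$\td\Big(\sum_{i=1}^r y_i^3\Big/k\Big)\geq rn-D\Big(3+\frac{6r}n\Big).$$
\end{prop}

\begin{proof}
Reorder the vectors so that $(y_1,\dots,y_q)$ is generic over $k$, with $q\geq0$ as large as possible.
For $i>q$ set $k_i=k(y_1,\dots,y_{i-1})$ and $D_i=n-\td(y_i/k_i)$. Then $\sum_{i>q}D_i=D$, and
$D_i\geq1$ by the maximality of $q$.

By Theorem~\ref{thm:AH} the space $\sum_{i\leq q}y_i^2V$ has dimension $qn$. For $i>q$ we apply
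Lemma~\ref{lem:onepoint} to the locus of $y_i$ over $k_i$ and to $L=\sum_{u<i}y_u^2V$. This space is defined
over $k_i$, so by Remark~\ref{rem:td}~iii) the conclusion of the Lemma holds for $y=y_i$. Summing over $i$ we get
\begin{equation}\label{eq:terracini}
\dim\sum_{i=1}^r y_i^2V\geq rn-D\Big(2+\frac{6r}n\Big).
\end{equation}

Let $\varphi:V^r\to S^3V$ be the sum of the cubes, and $Z\subset V^r$ the locus of $y=(y_1,\dots,y_r)$ over $k$.
As in Terracini's Lemma, the left hand side of \eqref{eq:terracini} is the rank of $d\varphi_y$.
The variety $Z$ is smooth at $y$ and has codimension $D$. Hence the rank drops by at most $D$ when we restrict
$d\varphi_y$ to the tangent space of $Z$. The rank of this restriction is at most
$\dim\overline{\varphi(Z)}=\td(\varphi(y)/k)$, and the statement follows.
\end{proof}

The two estimates together give the theorem stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
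The case $r=1$ is trivial. If $r\geq2$ and $n<1400$, then $n>40$ and $r\leq7n/5$. Thus
$2r+2\leq3\min\{r,n\}$ and Theorem~\ref{thm:Kr} applies. From now on $n\geq1400$.

The conclusion of the theorem is a constructible condition on $(x_1,\dots,x_r)$, defined over $\Q$. By
Remark~\ref{rem:td}~iv) we may assume that $(x_1,\dots,x_r)$ is generic over $\Q$. Set
$$s=\rk T\leq r,\qquad K=\Big\lceil\frac n{100}\Big\rceil,\qquad p=4K .$$
Among the subspaces $W\subset\C^n$ such that
\begin{equation}\label{eq:W}
\rk T_W\leq s-K\dim W
\end{equation}
choose one of maximal dimension. This is possible because $W=0$ satisfies \eqref{eq:W}.
Let $t=\dim W$ and $N=n-t$. Then $t\leq r/K\leq n/10$, so $N\geq9n/10$.

\begin{claim}
The tensor $T_W$ is $K$-stable.
\end{claim}

\begin{proof}[Proof of the Claim]
If $W'\supsetneq W$, the maximality of $W$ and \eqref{eq:W} give
\[
\rk T_{W'}>s-K\dim W'\geq\rk T_W-K\dim(W'/W). \qedhere
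\]
\end{proof}

Let $k$ be the field generated over $\Q$ by the coordinates of $W$ in a standard affine chart of the Grassmannian.
Its transcendence degree is at most $tN$, and $W$ is the kernel of a surjection $\C^n\to\C^N$ defined over $k$.
Let $y_i\in\C^N$ be the image of $x_i$, so that $T_W=\sum y_i^3$. We have
$$\td(y_1,\dots,y_r/k)\geq\td(x_1,\dots,x_r/k)-rt\geq rn-tN-rt=rN-tN.$$
Since $r\leq N^2/6$, Proposition~\ref{prop:lower} applies in $\C^N$ with $D\leq tN$. Using
$6r/N\leq n/150$ we obtain
\begin{equation}\label{eq:low}
\td(T_W/k)\geq rN-tN\Big(3+\frac n{150}\Big).
\end{equation}

On the other hand
$$\rk T_W\leq r\leq\frac{n^2}{625}\leq p^2\qquad\text{and}\qquad
21p\leq\frac{21n}{25}+84\leq\frac{9n}{10}\leq N,$$
where we used $n\geq1400$. So Theorem~\ref{thm:count} applies to $T_W\in S^3\C^N$ and gives
\begin{equation}\label{eq:up}
\td(T_W/k)\leq N\rk T_W\leq(s-Kt)N .
\end{equation}
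Comparing \eqref{eq:low} and \eqref{eq:up} we find
$$(r-s)+t\Big(K-3-\frac n{150}\Big)\leq0 .$$
Here $r-s\geq0$, and $K-3-\frac n{150}\geq\frac n{300}-3>0$. Therefore $s=r$ and $t=0$.

In particular $T=T_W$ has rank $r$, and equality holds in \eqref{eq:up}. By the last part of
Theorem~\ref{thm:count} every minimal decomposition of $T$ is a sum of $r$ cubes. By
Theorem~\ref{thm:COV} these cubes are $x_1^3,\dots,x_r^3$.
\end{proof}

\begin{rem}
The real $r$-tuples outside the open set of Theorem~\ref{thm:main} have measure zero, so the
statement holds for almost all $x_1,\dots,x_r\in\mathbb R^n$, for both the real and the complex rank.
In the same range it also gives the partially symmetric rank and the uniqueness of the
partially symmetric decomposition. The argument needs actual decompositions, and it gives no information on the border rank.
\end{rem}

\begin{thebibliography}{EGOW}

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, \emph{Polynomial interpolation in several variables},
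J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[CMM]{CMM} A. Casarotti, A. Massarenti, M. Mella, \emph{On Comon's and Strassen's conjectures},
Mathematics 6 (2018), article 217.

\bibitem[COV]{COV} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, \emph{On generic identifiability of symmetric
tensors of subgeneric rank}, Trans. Amer. Math. Soc. 369 (2017), 4021--4042.

\bibitem[CGLM]{CGLM} P. Comon, G. Golub, L.-H. Lim, B. Mourrain, \emph{Symmetric tensors and symmetric tensor rank},
SIAM J. Matrix Anal. Appl. 30 (2008), 1254--1279.

\bibitem[EGOW]{EGOW} K. Efremenko, A. Garg, R. Oliveira, A. Wigderson, \emph{Barriers for rank methods in arithmetic
complexity}, 9th Innovations in Theoretical Computer Science Conference, 2018.

\bibitem[Fr]{Fr} S. Friedland, \emph{Remarks on the symmetric rank of symmetric tensors},
SIAM J. Matrix Anal. Appl. 37 (2016), 320--337.

\bibitem[Kr]{Kr} J. B. Kruskal, \emph{Three-way arrays: rank and uniqueness of trilinear decompositions, with
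application to arithmetic complexity and statistics}, Linear Algebra Appl. 18 (1977), 95--138.

\bibitem[LM]{LM} J. M. Landsberg, M. Micha{\l}ek, \emph{Abelian tensors}, J. Math. Pures Appl. 108 (2017), 333--371.

\bibitem[LP]{LP} B. Lovitz, F. Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition},
Forum Math. Sigma 11 (2023), e27.

\bibitem[PS]{PS} \emph{Generic equality of symmetric and partially symmetric ranks for third-order complex symmetric
tensors}, preprint, arXiv:2612.30925 (2026).

\bibitem[Se]{Se} A. Seigal, \emph{Ranks and symmetric ranks of cubic surfaces}, J. Symbolic Comput. 101 (2020), 304--317.

\bibitem[Sh]{Sh} Y. Shitov, \emph{A counterexample to Comon's conjecture}, SIAM J. Appl. Algebra Geom. 2 (2018), 428--443.

\bibitem[WS]{WS} K. Wang, A. Seigal, \emph{Lower bounds on the rank and symmetric rank of real tensors},
J. Symbolic Comput. 118 (2023), 69--92.

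\bibitem[ZHQ]{ZHQ} X. Zhang, Z.-H. Huang, L. Qi, \emph{Comon's conjecture, rank decomposition, and symmetric rank
decomposition of symmetric tensors}, SIAM J. Matrix Anal. Appl. 37 (2016), 1719--1728.

\end{thebibliography}
\end{document}
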